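\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Darboux transformations and solitons of gcdKP hierarchy]{Classification of Darboux transformations and soliton solutions for generalized constrained discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized constrained discrete KP (gcdKP) hierarchy $(L^k)_{<m}=\sum_{j=1}^lq_j\Lambda^m\Delta^{-1}r_j$ is studied through the rank of $\sum_jq_j\otimes r_j$. For an arbitrary seed, the exact rank after $M$ Darboux transformations $T_D$ and $N$ transformations $T_I$ is computed. It follows that any such transformation between two solutions of the hierarchy splits into $M+N$ elementary steps that never leave the hierarchy. Casoratian solutions are then constructed and classified over all constant seeds, including $L^k=\Lambda^k+\Delta^{-1}$. Finally this list is proved to contain every solution whose tau function is a polynomial, or a non-resonant exponential polynomial, in the lattice variable.
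\end{abstract}
\maketitle

\section{Introduction}
The discrete KP (dKP) hierarchy \cite{AvM,HI} couples infinitely many copies of the KP hierarchy through a lattice variable $n\in\Z$. Its tau functions are the solutions of
\begin{align*}
{\rm Res}_z\,z^{n-n'}e^{\xi(t-t',z)}\tau(n,t-[z^{-1}])\tau(n',t'+[z^{-1}])=0,\qquad n\geq n',
\end{align*}
with $\xi(t,z)=\sum_{i\geq1}t_iz^i$ and $[z^{-1}]=(z^{-1},z^{-2}/2,\dots)$. Its Lax operator $L=\Lambda+\sum_{j\geq0}u_j\Lambda^{-j}$ is a series in the shift $\Lambda$. Systems with finitely many fields arise by reduction. We consider the $(k,m,l)$--gcdKP hierarchy \cite{Oevel96,MCCH}
\begin{align}\label{gcdkp}
(L^k)_{<m}=\sum_{j=1}^lq_j\Lambda^m\Delta^{-1}r_j,\qquad \Delta=\Lambda-1,\quad k\geq1,\quad m\leq k,\quad l\geq0,
\end{align}
where the $q_j$ are eigenfunctions and the $r_j$ are adjoint eigenfunctions. For $m=0$ this is the constrained dKP hierarchy. It is closely related to the generalized bigraded Toda hierarchy \cite{LYWC} and to rational reductions of the 2D Toda hierarchy \cite{BCRR}.

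Mu, Chen, Cheng and He \cite{MCCH} constructed solutions of \eqref{gcdkp} by Darboux transformations. They showed that $M$ steps $T_D$ and $N$ steps $T_I$ turn $l$ terms into $l+M+N$ terms, and that no term is added by a step generated by a wave function (following Oevel \cite{Oevel93}) or by some $q_j$ or $r_j$ (following Aratyn et al.\ \cite{ANP}). Their solutions start from $L=\Lambda$, and they point to the seed $L^k=\Lambda^k+\Delta^{-1}$ as a difficulty. Darboux transformations have since been used to obtain solutions of the constrained modified KP \cite{ZCG} and constrained CKP \cite{CCW} hierarchies. Such constructions give sufficient conditions. They do not say how many terms are really present, which transformations preserve the constraint, or which solitons are missed.

We answer these questions as follows.
\begin{itemize}
\item For any seed, the count $l+M+N$ is replaced by the exact rank
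\[
\tilde l=l+M+N-\dim Z_F-\dim Z_G+\rank\beta .
\]
Here $Z_F,Z_G$ are spaces of linear relations among the generating functions, and $\beta$ is an explicit constant bilinear form (Theorem \ref{thm:rank}).
\item The transformation can always be refactored into $M+N$ elementary steps along which the rank never exceeds $\max(l,\tilde l)$ (Theorem \ref{thm:factor}).
\item Over every constant seed, the Casoratians of exponential polynomials that solve \eqref{gcdkp} are listed in a normal form (Theorem \ref{thm:list}). For each $m<k$ the list contains families that no Darboux chain can produce from $L=\Lambda$.
\item The list contains every solution whose tau function is a non-resonant exponential polynomial in $n$, with arbitrary coefficients in $\C[[t]]$ (Theorem \ref{thm:complete}). No Darboux origin is assumed here.
\end{itemize}

Several ingredients come from earlier work. Reading $l$ as a codimension is van de Leur's description of the vector constrained KP hierarchy \cite{vdL}. Helminck and van de Leur \cite{HvdL} described KP Darboux transformations by commensurable subspaces and used this to characterize constrained Wronskian solutions. Criteria for a Wronskian over the free seed to be constrained are due to Oevel and Strampp \cite{OS} and, for the constrained dKP hierarchy, to Li and He \cite{LH}. They correspond to the free seed with $N=0$ in Theorem \ref{thm:rank}. Binary transformations of the constrained KP hierarchy were studied in \cite{WLG}. The two-sided form of the constraint in Section \ref{sec:3} is that of \cite{LYWC}. For dKP tau functions that are polynomial in $n$, see \cite{HI,Iliev}.

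\section{Discrete KP hierarchy}
This section fixes the setting and collects the facts about dKP Darboux transformations that we need.

Let $K\supset\C[[t]]$ be a field with commuting derivations $\pa_i=\pa_{t_i}$ and constants $\C$, over which every compatible finite system $\pa_iY=A_iY$ has a fundamental matrix. Such a field is obtained by repeatedly adjoining Picard--Vessiot extensions \cite{vdPS}. A \emph{function} is a sequence $f:\Z\to K$, and $f^{[j]}(n)=f(n+j)$. Thus ``$f$ is nowhere zero'' means that no $f(n)$ vanishes identically in $t$.

We identify $A=\sum a_j\Lambda^j$ with the matrix $A(n,n+j)=a_j(n)$, and write $A^*$ for its transpose. Operators whose exponents are bounded above form an algebra $\mathcal D_-$, and those whose exponents are bounded below form an algebra $\mathcal D_+$. Operators lying in both are called \emph{finite}. Inverses are taken in $\mathcal D_-$ unless we say otherwise.

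The dKP hierarchy is $\pa_iL=[B_i,L]$ with $B_i=(L^i)_{\geq0}$. The operators $\nabla_i=\pa_i-B_i$ commute. Put
\[
E=\{f:\pa_if=B_i(f)\ \text{for all }i\},\qquad E^*=\{g:\pa_ig=-B_i^*(g)\ \text{for all }i\}.
\]
These are the complex spaces of eigenfunctions and adjoint eigenfunctions. A nowhere zero tau function $\tau(n,t)\in\C[[t]]$ gives the wave functions
\[
w=\frac{\tau(n,t-[z^{-1}])}{\tau(n,t)}z^ne^{\xi(t,z)},\qquad
w^*=\frac{\tau(n+1,t+[z^{-1}])}{\tau(n+1,t)}z^{-n}e^{-\xi(t,z)},
\]
and the following relations are standard \cite{AvM}:
\begin{gather}
L(w)=zw,\qquad \pa_iw=B_i(w),\qquad {\rm Res}_z\,z^{-1}w(n)w^*(n')=\delta_{nn'},\label{wave}\\
\pa_i\log(\tau^{[1]}/\tau)=(L^i)(n,n).\label{diag}
\end{gather}

The rule $(a(n)\Lambda^j)^\dagger=\Lambda^ja(-n)$ defines an anti-automorphism of $\mathcal D_-$. Together with $\pa_i\to-\pa_i$, it preserves the dKP hierarchy and \eqref{gcdkp}, and it exchanges $E$ with $E^*$ through $n\to-n$. We refer to this as \emph{duality}.

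\begin{lemma}\label{lem:const}
Elements of $E$ that are independent over $\C$ are independent over $K$. A finite dimensional $K$-space of functions that is stable under all $\nabla_i$ has a basis in $E$. The dual statements hold for $E^*$.
\end{lemma}
\begin{proof}
Take a shortest relation $\sum c_jf_j=0$ over $K$, with $c_1=1$. Applying $\nabla_i$ gives the shorter relation $\sum(\pa_ic_j)f_j=0$, so all $c_j$ lie in $\C$. The second claim is the defining property of $K$.
\end{proof}

A \emph{Darboux operator} of order $M$ from $L$ to another dKP solution $\tilde L$ is an operator $T=\Lambda^M+\dots+T_1\Lambda+T_0$ with $T_0$ nowhere zero, such that $\tilde LT=TL$ and $\tilde\nabla_iT=T\nabla_i$. It is invertible both in $\mathcal D_-$ and in $\mathcal D_+$. By \cite{Oevel96,LCH}, if $f\in E$ is nowhere zero, then $T_D(f)=f^{[1]}\Delta f^{-1}$ is a Darboux operator starting at $L$, and it multiplies $\tau$ by $f$. Dually, for nowhere zero $g\in E^*$, the operator $T_I(g)=(g^{[-1]})^{-1}\Delta^{-1}g$ is the inverse of a Darboux operator ending at $L$. One has $T_D(f)^{-1}=T_I(1/f^{[1]})$.

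Write $\Cas(f_1,\dots,f_M)=\det(f_i^{[j-1]})$. A finite dimensional subspace of $E$ or $E^*$ is \emph{admissible} if the Casoratian of a basis is nowhere zero. For admissible $F\subset E$ and $G\subset E^*$ of dimensions $M$ and $N$, let $T_F$ and $S_G$ be the monic operators of orders $M$ and $N$, without negative powers, such that $T_F(F)=0$ and $S_G^*(G)=0$.

\begin{proposition}\label{prop:darboux}
The Darboux operators starting at $L$ are exactly the $T_F$, and those ending at $L$ are exactly the $S_G$. Subspaces of admissible spaces are admissible. An ordered basis of $F$ factors $T_F$ into $M$ operators $T_D$, and the product of the first $j$ steps is $T_{\langle f_1,\dots,f_j\rangle}$. The new tau function is $\tau\Cas(f_1,\dots,f_M)$.
\end{proposition}
\begin{proof}
An eigenfunction satisfies $f^{[1]}=\pa_1f-u_0f$. If it vanishes at one site, it therefore vanishes at all later sites. So $f_1$ is nowhere zero, and division gives $T_F=T'T_D(f_1)$. The last coefficient of $T_F$ is a ratio of Casoratians, up to sign. Hence the last coefficient of $T'$ is nowhere zero, and the space $T_D(f_1)(F)$, which spans $\ker T'$, is admissible. Induction gives the factorization, the tau function and the claim on subspaces.

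Conversely, the kernel of a Darboux operator is stable under the $\nabla_i$ and has a nowhere zero Casoratian, so Lemma \ref{lem:const} applies. The statements on $G$ follow by duality.
\end{proof}

\section{Generalized constrained discrete KP hierarchy}\label{sec:3}
We first rewrite the constraint as a rank condition. Then we express the rank as a codimension and let $L^k$ act on eigenfunctions.

Put $\rho=\sum_jq_j\otimes r_j$, that is, $\rho(n,n')=\sum_jq_j(n)r_j(n')$. Since $\Lambda^m\Delta^{-1}=\sum_{i<m}\Lambda^i$, a solution of \eqref{gcdkp} satisfies
\begin{align}\label{twosided}
\bar\cL:=L^k-\rho=\sum_{i\geq m}v_i\Lambda^i,\qquad \pa_i\rho=[B_i,\rho],
\end{align}
for some functions $v_i$. A pair $(L,\rho)$, where $L$ solves the dKP hierarchy and $\rho$ is a matrix of finite rank over $K$ obeying \eqref{twosided}, will be called a \emph{$(k,m)$--solution}. Its \emph{rank} is $\rank\rho$.

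\begin{proposition}\label{prop:twosided}
Let $(L,\rho)$ be a $(k,m)$--solution of rank $l$.
\begin{enumerate}
\item[(a)] One has $\rho=\sum_{j=1}^lq_j\otimes r_j$ with $q_j\in E$ and $r_j\in E^*$. So $L$ solves the $(k,m,l')$--gcdKP hierarchy for all $l'\geq l$. We denote the complex spans of the $q_j$ and of the $r_j$ by $Q$ and $R$.
\item[(b)] If $Q$ or $R$ is admissible, then $L$ has no representation \eqref{gcdkp} with fewer than $l$ terms.
\item[(c)] If $v_m$ is nowhere zero, then $L$ solves no $(k,m',l')$--gcdKP hierarchy with $m'>m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) For finitely supported $v$ we have $\nabla_i\rho v=\rho\nabla_iv$. By Lemma \ref{lem:const} the column space of $\rho$ has a basis $q_j\in E$. Write $\rho=\sum q_j\otimes r_j$. Then \eqref{twosided} gives $\sum q_j\otimes(\pa_ir_j+B_i^*r_j)=0$, so $r_j\in E^*$.

(b) Suppose $R$ is admissible; the other case is dual. Choose rows $n_1,\dots,n_l$ with $\det(q_j(n_i))\neq0$, and $l$ consecutive columns $n'<m+\min_in_i$. This minor of $\rho$ is nonzero, and it is a minor of $L^k$. It would vanish if fewer terms sufficed.

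(c) If $(L,\rho')$ were a $(k,m')$--solution, then $\rho'-\rho=\bar\cL-\bar\cL'$ would have finite rank. But its lowest term is $v_m\Lambda^m$, so it has nonzero minors of every size.
\end{proof}

Fix a $(k,m)$--solution of rank $l$. Let $H$ be the $K$-space of pairs $\eta=(x,y)$ of functions with $x(n)=0$ for $n\ll0$ and $y(n)=0$ for $n\gg0$. The algebra $\mathcal D_-$ acts on $x$, and $\mathcal D_+$ acts on $y$. Define
\[
\pi(x,y)=x-y,\qquad X(x,y)=(L^kx,\bar\cL y),\qquad H_0=\ker\pi .
\]
The map $\pi$ is onto the space of all functions, and $X$ commutes with every $\nabla_i$. We identify $(v,v)\in H_0$ with the finitely supported function $v$, and write $\langle g,v\rangle=\sum_ng(n)v(n)$.

For a subspace $U\subset H$ put $U^\circ=\{\eta\in U:X\eta\in U\}$. Since $\pi Xv=\rho v$,
\begin{align}\label{codim}
H_0^\circ=\{v:\langle r_j,v\rangle=0\ \text{for all }j\},\qquad l=\dim_KH_0/H_0^\circ .
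\end{align}

The operator $P=L^k-\sum_jq_j\Delta^{-1}r_j$ is finite. For a finite operator $A$ and $\eta=(x,y)\in H$, set
\begin{align*}
J_A(f,g)(n)&=\sum_{i,j}(1_{i<n}-1_{j<n})\,g(i)A(i,j)f(j),\\
\Omega_\eta(g)(n)&=\sum_{s<n}g(s)x(s)+\sum_{s\geq n}g(s)y(s).
\end{align*}
All these sums are finite, and $\Delta\Omega_\eta(g)=g\,\pi\eta$.

\begin{lemma}\label{lem:id}
Let $\Delta\Psi_j=q_jg$ and $g'=P^*(g)-\sum_jr_j\Psi_j^{[1]}$. For every $\eta\in H$,
\begin{align}
\pi X\eta&=P(\pi\eta)+\sum_jq_j\Omega_\eta(r_j),\label{id1}\\
\Omega_{X\eta}(g)-\Omega_\eta(g')&=J_P(\pi\eta,g)+\sum_j\Psi_j\Omega_\eta(r_j),\label{id2}\\
\pa_i\Omega_\eta(g)&=\Omega_{\nabla_i\eta}(g)+J_{B_i}(\pi\eta,g)\qquad\text{if }g\in E^*.\label{id3}
\end{align}
\end{lemma}
\begin{proof}
Put $\alpha_j=\sum_{s<n}r_j(s)x(s)$ and $\bar\alpha_j=-\sum_{s\geq n}r_j(s)y(s)$. Then
\[
X\eta=P\eta+\sum_j(q_j\alpha_j,\,q_j\bar\alpha_j),\qquad \alpha_j-\bar\alpha_j=\Omega_\eta(r_j),
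\]
which gives \eqref{id1}. The definitions give $\Omega_{A\eta}(g)-\Omega_\eta(A^*g)=J_A(\pi\eta,g)$ for finite $A$. Taking $A=B_i$ proves \eqref{id3}, and taking $A=P$ accounts for the first term of \eqref{id2}. For the remaining terms, sum
\[
gq_j\alpha_j+r_j\Psi_j^{[1]}x=\Delta(\alpha_j\Psi_j)
\]
over $s<n$, and sum the same identity for $\bar\alpha_j,y$ over $s\geq n$. The total is $(\alpha_j-\bar\alpha_j)\Psi_j$.
\end{proof}

A (squared eigenfunction) \emph{potential} of $f\in E$ and $g\in E^*$ is a function $\Omega$ with $\Delta\Omega=fg$ and $\pa_i\Omega=J_{B_i}(f,g)$. This is the meaning of $\Delta^{-1}(fg)$ in Darboux formulas.

\begin{proposition}\label{prop:action}
Potentials exist and are unique up to adding a complex constant. If $\Phi_j$ is a potential of $(f,r_j)$ and $\Psi_j$ is a potential of $(q_j,g)$, then
\begin{align}\label{action}
f'=P(f)+\sum_jq_j\Phi_j\in E,\qquad g'=P^*(g)-\sum_jr_j\Psi_j^{[1]}\in E^*.
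\end{align}
Hence $f\mapsto f'$ and $g\mapsto g'$ define linear maps $\cL:E\to E/Q$ and $\cL^*:E^*\to E^*/R$.
\end{proposition}
\begin{proof}
Choose $\eta$ with $\pi\eta=f$. Then $\nabla_i\eta\in H_0$, so $c_i=\Omega_{\nabla_i\eta}(g)$ lies in $K$. By \eqref{id3}, $\pa_jc_i=\pa_ic_j$. Thus $c_i=\pa_ic$ for some $c\in K$, and $\Omega_\eta(g)-c$ is a potential. Uniqueness is clear.

The $r_j$ are independent over $K$, so we can change $\eta$ by an element of $H_0$ to get $\Omega_\eta(r_j)=\Phi_j$ for all $j$. Then $f'=\pi X\eta$ by \eqref{id1}, and $\nabla_i\eta\in H_0^\circ$ by \eqref{id3}. Therefore $\nabla_if'=\pi X\nabla_i\eta=0$. The claim for $g'$ follows by duality, which sends a potential $\Omega(n)$ to $-\Omega(1-n)$.
\end{proof}

\section{Darboux transformations for generalized constrained discrete KP hierarchy}
Here the generating functions are not required to respect the constraint. We compute the rank that results, and then use the formula to rearrange a chain of transformations.

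\subsection{The rank of the transformed solution}
A transformation of \emph{type $(M,N)$} is given by admissible spaces $F\subset E$ and $G\subset E^*$ of dimensions $M$ and $N$, together with a bilinear choice of potentials $\Omega(f,g)$ on $F\times G$. Admissibility makes it possible to perform the steps in either order. The $MN$ integration constants are arbitrary.

For a basis $f_1,\dots,f_M$ of $F$, define functions $f_i^\vee$ and $g^{\{M\}}$ by
\[
\sum_if_i^{[j]}f_i^\vee=\delta_{jM}\quad(1\leq j\leq M),\qquad g^{\{M\}}=-\sum_if_i^\vee\,\Omega(f_i,g)^{[1]},
\]
with $g^{\{0\}}=g$. This is the usual transformed adjoint eigenfunction $(T_F^{-1})^*(g)$. Let $G^{\{M\}}=\{g^{\{M\}}:g\in G\}$.

Extend $\Omega$ bilinearly over $K$, and put $Y=\pi^{-1}(KF)$. For $\eta\in Y$ and $g\in KG$, the difference
\[
\hat g(\eta)=\Omega_\eta(g)-\Omega(\pi\eta,g)
\]
does not depend on $n$. So $\hat g$ is a linear form on $Y$ that extends $\langle g,\cdot\rangle$. By \eqref{id3},
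\begin{align}\label{flat}
\pa_i\hat g(\eta)=\hat g(\nabla_i\eta),\qquad g\in G.
\end{align}
Let $U\subset Y$ be the common kernel of these forms. A Darboux operator acts bijectively on $H$, its inverse being expanded in $\mathcal D_-$ on the first component and in $\mathcal D_+$ on the second.

\begin{lemma}\label{lem:U}
The space $G^{\{M\}}$ is an admissible $N$-dimensional space of adjoint eigenfunctions of $T_FLT_F^{-1}$. The operator $T=S_{G^{\{M\}}}^{-1}T_F$ satisfies $T^{-1}H_0=U$. Moreover $T=T'S_G^{-1}$, in both $\mathcal D_-$ and $\mathcal D_+$, for a Darboux operator $T'$ of order $M$.
\end{lemma}
\begin{proof}
We first show that
\begin{align}\label{green}
\hat g(T_F^{-1}v)=\langle g^{\{M\}},v\rangle,\qquad v\in H_0.
\end{align}
This is trivial for $M=0$. Otherwise let $v$ be the unit vector at the site $s$, and put $f=\sum_if_i^\vee(s)f_i$. Then $f(s+1)=\dots=f(s+M-1)=0$ and $f(s+M)=1$. It follows that $\eta=T_F^{-1}v=(f1_{n>s},-f1_{n\leq s})$. We have $\pi\eta=f$ and $\Omega_\eta(g)(s+1)=0$, which gives \eqref{green}.

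By \eqref{flat} and \eqref{green}, $g^{\{M\}}$ is an adjoint eigenfunction and $T_F^*(g^{\{M\}})=g$. So $G^{\{M\}}$ has dimension $N$. It is killed by the transpose of the Darboux operator $T_FS_G$, and is therefore admissible by Proposition \ref{prop:darboux}.

Next, $T_F^{-1}H_0=Y$, and $S_{G^{\{M\}}}H_0$ is the annihilator of $G^{\{M\}}$ in $H_0$. With \eqref{green} this gives $T^{-1}H_0=U$. Finally $S_GH_0\subset U$, so $TS_G$ maps $H_0$ into $H_0$. This says that its expansions in $\mathcal D_-$ and $\mathcal D_+$ are the same matrix $T'$. The first expansion has highest term $\Lambda^M$, and the second has as lowest term a nowhere zero multiple of $\Lambda^0$. The intertwining relations are inherited from the factors.
\end{proof}

By Proposition \ref{prop:darboux}, $T$ consists of $M$ steps $T_D$ followed by $N$ steps $T_I$. It is the operator $T^{\{M,N\}}$ of \cite{MCCH}. We let it act on solutions by
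\begin{align}\label{transform}
\tilde L=TLT^{-1},\qquad \tilde\rho=\tilde L^k-T\bar\cL T^{-1},
\end{align}
where the last product is taken in $\mathcal D_+$. Conjugation preserves the Lax equation for $\bar\cL$ and the lower bound $m$ on its exponents, so $(\tilde L,\tilde\rho)$ satisfies \eqref{twosided}. The action respects products and inverses.

Define the spaces of relations
\begin{align*}
Z_F&=\{(f,f')\in F\times F:\ \cL f=f'\bmod Q\},\\
Z_G&=\{(g,g')\in G\times G:\ \cL^*g=g'\bmod R\}.
\end{align*}
For such pairs, \eqref{action} holds with uniquely determined potentials $\Phi_j$ and $\Psi_j$. Put
\begin{align}\label{beta}
\beta\big((f,f'),(g,g')\big)=J_P(f,g)+\sum_{j=1}^l\Phi_j\Psi_j+\Omega(f,g')-\Omega(f',g).
\end{align}

\begin{theorem}\label{thm:rank}
The expression \eqref{beta} is independent of $n$ and $t$, so it is a complex bilinear form on $Z_F\times Z_G$. The pair $(\tilde L,\tilde\rho)$ is a $(k,m)$--solution of rank
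\begin{align}\label{rank}
\tilde l=l+M+N-\dim Z_F-\dim Z_G+\rank\beta .
\end{align}
\end{theorem}
\begin{proof}
The new pair defines the operator $TXT^{-1}$ on $H$. By Lemma \ref{lem:U} and the argument for \eqref{codim}, $\rank\tilde\rho=\dim_KU/U^\circ$. In what follows, Lemma \ref{lem:const} allows us to extend $\cL$, $\cL^*$, $Z_F$ and $Z_G$ from $\C$ to $K$ without changing dimensions.

Consider the map $\eta\mapsto(\pi\eta,\pi X\eta)$ on $Y^\circ$. Its kernel is $H_0^\circ$. When $\eta$ runs over the preimages of $f\in KF$, \eqref{id1} shows that $\pi X\eta$ runs over the whole coset $\cL f+KQ$. So the image is $KZ_F$. Since $\dim Y/H_0=M$ and $\dim H_0/H_0^\circ=l$,
\begin{align}\label{step1}
\dim Y/Y^\circ=M+l-\dim Z_F .
\end{align}

The space $U^\circ$ is the common kernel in $Y^\circ$ of the forms
\[
\lambda_{g,g'}(\eta)=\hat g(X\eta)-\hat g'(\eta),\qquad (g,g')\in KG\times KG .
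\]
On $H_0^\circ$, identity \eqref{id2} gives $\lambda_{g,g'}(v)=\langle\cL^*g-g',v\rangle$. By \eqref{codim}, this vanishes identically exactly when $(g,g')\in KZ_G$.

Let $(g,g')\in Z_G$, and let $\eta\in Y^\circ$ lie over $(f,f')\in Z_F$. Then $\Omega_\eta(r_j)=\Phi_j$ by \eqref{id1}, and \eqref{id2} shows that $\lambda_{g,g'}(\eta)$ equals \eqref{beta}. In particular \eqref{beta} does not depend on $n$. Also $\nabla_i\eta\in H_0^\circ$, so \eqref{flat} gives $\pa_i\beta=\lambda_{g,g'}(\nabla_i\eta)=0$.

Thus the pairs $(g,g')$ for which $\lambda_{g,g'}$ vanishes on all of $Y^\circ$ form a space of dimension $\dim Z_G-\rank\beta$. Hence
\begin{align}\label{step2}
\dim Y^\circ/U^\circ=2N-\dim Z_G+\rank\beta .
\end{align}
Adding \eqref{step1} and \eqref{step2} and subtracting $\dim Y/U=N$ gives \eqref{rank}.
\end{proof}

For $N=0$, write $\iota:E\to E/Q$ for the projection. Then \eqref{rank} becomes
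\begin{align}\label{rankF}
\tilde l=l+\dim(\iota F+\cL F)-\dim F .
\end{align}
Applying \eqref{id1} and \eqref{green} to $\tilde\rho v=T_F\pi XT_F^{-1}v$ gives the new fields:
\begin{align}\label{fields}
\tilde\rho=\sum_{i=1}^MT_F(f_i')\otimes f_i^\vee+\sum_{j=1}^lT_F(q_j)\otimes r_j^{\{M\}} .
\end{align}
Here $f_i'$ is given by \eqref{action}, and the same potentials of $(f_i,r_j)$ are used in both sums. (The proof of \eqref{green} does not need $G$ to be admissible.) This is the formula with $l+M$ terms from \cite{MCCH}.

In particular, a single step $T_D(f)$ does not raise the rank if and only if
\[
f\in Q\qquad\text{or}\qquad \cL f=\mu f\bmod Q\quad\text{for some }\mu\in\C .
\]
It lowers the rank if and only if $f\in Q$ and $\cL f=0$. The dual statements hold for $T_I(g)$. The second alternative is not limited to wave functions. For $L=\Lambda$ it allows any combination of the $w(n;t,z)$ with $z^k=\mu$.

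\begin{example}
Take $L=\Lambda$, $\rho=0$, $f_i=p_i^ne^{\xi(t,p_i)}$ and $g_j=s_j^{-n}e^{-\xi(t,s_j)}$, with all $p_i,s_j$ distinct and nonzero. The potentials are $\Omega(f_i,g_j)=s_jf_ig_j/(p_i-s_j)+c_{ij}$. Here $\dim Z_F=M$ and $\dim Z_G=N$, while $J_{\Lambda^k}(f_i,g_j)=s_jf_ig_j(p_i^k-s_j^k)/(p_i-s_j)$. Therefore
\[
\tilde l=\rank\big((s_j^k-p_i^k)c_{ij}\big).
\]
So the integration constants matter even when only wave functions are used.
\end{example}

\subsection{Successive applications inside the hierarchy}
A chain between two solutions of \eqref{gcdkp} may pass through solutions of larger rank. We show that this can always be avoided.

\begin{lemma}\label{lem:pure}
Suppose $T_F$ takes a solution of rank $l$ to one of rank $\tilde l$. Then $T_F$ is a product of $\dim F$ steps $T_D$ along which the rank never exceeds $\max(l,\tilde l)$.
\end{lemma}
\begin{proof}
Decompose $F$ into Kronecker blocks for the pair of maps $(\iota,\cL)$, as recalled in the Appendix. List the block bases in the order of types I, II, III, and factor $T_F$ along the resulting basis. Apply \eqref{rankF} to the span of each initial segment. Within a block of type I the rank is constant until the last step, where it drops by one. Within a block of type II it is constant. Within a block of type III it rises by one at the first step and is then constant. So the sequence of ranks is first non-increasing and then non-decreasing.
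\end{proof}

\begin{theorem}\label{thm:factor}
Suppose a transformation $T$ of type $(M,N)$ takes a $(k,m)$--solution of rank $l$ to one of rank $\tilde l$. Then $T$ is a product of $M$ steps $T_D$ and $N$ steps $T_I$ such that every intermediate operator solves the $(k,m,\max(l,\tilde l))$--gcdKP hierarchy.
\end{theorem}
\begin{proof}
Let $l_F$ and $l_G$ be the ranks obtained by applying only $T_F$ and only $S_G^{-1}$. Theorem \ref{thm:rank} gives $l_F=l+M-\dim Z_F$ and $l_G=l+N-\dim Z_G$. Hence
\[
l_F+l_G=l+\tilde l-\rank\beta\leq l+\tilde l .
\]
So at least one of $l_F,l_G$ is at most $\max(l,\tilde l)$. If it is $l_F$, write $T=S_{G^{\{M\}}}^{-1}T_F$. If it is $l_G$, write $T=T'S_G^{-1}$ as in Lemma \ref{lem:U}. In either case we have two Darboux operators, each joining solutions of rank at most $\max(l,\tilde l)$. By Proposition \ref{prop:darboux}, Lemma \ref{lem:pure} applies to both. Inverting the steps of the operator of order $N$ turns them into steps $T_I$.
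\end{proof}

\section{Solutions of generalized constrained discrete KP hierarchy from constant seeds}
We now classify Casoratian solutions over constant seeds. After that we prove that the classification is complete, and give examples.

\subsection{Casoratian solutions}
Every series $z(\kappa)=\kappa+z_0+z_1\kappa^{-1}+\cdots$ over $\C$ gives a stationary dKP solution $L_0=z(\Lambda)$. Let $\omega_i(\kappa)$ be the polynomial part of $z(\kappa)^i$. Then $B_i=\omega_i(\Lambda)$, and
\[
e(\kappa)=\kappa^n\exp\Big(\sum_it_i\omega_i(\kappa)\Big),\qquad\kappa\in\C^*,
\]
is an eigenfunction. Let $\mathcal E$ be the complex span of all $\pa_\kappa^se(\kappa)$ with $s\geq0$ and $\kappa\in\C^*$. If $p\in\C[\kappa]$ is monic and $p(0)\neq0$, then $p(\Lambda)$ is a Darboux operator from $L_0$ to itself, and its kernel has a basis in $\mathcal E$. Each finite dimensional $F\subset\mathcal E$ lies in such a kernel, so it is admissible. By \eqref{diag}, we may take the tau function of $L_0$ in the form
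\begin{align}\label{tau0}
\tau_0(n,t)=\tau_0(0,t)\exp\Big(n\sum_it_i\omega_i(0)\Big).
\end{align}

We call $L_0$ a \emph{$(k,m)$--seed of degree $d$} if
\begin{align}\label{seed}
z(\kappa)^k=\frac{b(\kappa)}{a(\kappa)},\qquad
a=\kappa^d+\dots+a_0,\quad a_0\neq0,\qquad b=\kappa^{k+d}+\dots+b_m\kappa^m,
\end{align}
where $a$ and $b$ are coprime in $\C[\kappa^{\pm1}]$. The coefficient $b_m$ may vanish. We also write $a,b$ for the operators $a(\Lambda),b(\Lambda)$.

A \emph{string} of length $s$ generated by $h\in\mathcal E$ is the list
\begin{align}\label{string}
a^{s-1}h,\quad a^{s-2}bh,\quad\dots,\quad b^{s-1}h .
\end{align}
It is \emph{closed} if $c^sh=0$ for some nonzero complex linear combination $c$ of $a$ and $b$. Explicitly, $h$ is then a combination of the $\pa_\kappa^ie(\kappa)$, where $\kappa\neq0$ is a root of $c$ and $i$ is less than $s$ times its multiplicity.

\begin{theorem}\label{thm:list}
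Let $L_0$ be a $(k,m)$--seed of degree $d$, and let $F\subset\mathcal E$ have a basis $f_1,\dots,f_M$. Put
\[
L=T_FL_0T_F^{-1},\qquad \tau=\tau_0\Cas(f_1,\dots,f_M).
\]
The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ solves the $(k,m,l)$--gcdKP hierarchy.
\item[(b)] $l\geq d+\dim(aF+bF)-\dim F$.
\item[(c)] $d\leq l$, and $F$ has a basis made of strings, at most $l-d$ of which are not closed.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\rho_0$ be the expansion of $b/a$ in $\mathcal D_-$ minus its expansion in $\mathcal D_+$. It satisfies \eqref{twosided}, and $a\rho_0=\rho_0a=0$. Write a finitely supported function as $v(\Lambda)\delta_{n,0}$ with $v\in K[\kappa^{\pm1}]$. It is killed by $\rho_0$ exactly when $bv/a$ is a Laurent polynomial, that is, when $a$ divides $v$. So $\rank\rho_0=d$ and $Q=E\cap\ker a$.

Since $aX=b$ on $H$, a pair $(f,f')\in F\times F$ lies in $Z_F$ exactly when $af'=bf$. Thus $\dim Z_F=2M-\dim(aF+bF)$. By Theorem \ref{thm:rank}, the transformed matrix $\rho$ has the rank given by the right side of (b). From \eqref{transform} we get $\rho T_Fa=T_F\rho_0a=0$. The space $R$ of $(L,\rho)$ is therefore killed by the transpose of the Darboux operator $T_Fa$, and so it is admissible. Parts (a) and (b) of Proposition \ref{prop:twosided} now give (a)$\Leftrightarrow$(b).

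Applying $a$ and $b$ to a string of length $s$ produces the string of length $s+1$ with the same generator. If the first string is closed, the second is linearly dependent. This proves (c)$\Rightarrow$(b).

For the converse, decompose $F$ into Kronecker blocks for the pair $(a,b)$. A block has a basis $h_1,\dots,h_s$ with $a'h_{j+1}=b'h_j$, where $a',b'$ are independent linear combinations of $a,b$. They are coprime, so $\alpha a'^{\,s-1}+\gamma b'^{\,s-1}=1$ for some Laurent polynomials $\alpha,\gamma$. Put $h=\alpha h_1+\gamma h_s\in\mathcal E$. The relations give
\[
a'^{\,s-j}b'^{\,j-1}h=(\alpha a'^{\,s-1}+\gamma b'^{\,s-1})h_j=h_j .
\]
Hence the string \eqref{string} is a basis of the block. In type I we would have $a'^{\,s}h=b'^{\,s}h=0$ and so $h=0$; this type does not occur. In type II we have $a'^{\,s}h=0$, so the string is closed. The number of blocks of type III is $\dim(aF+bF)-\dim F$. This proves (b)$\Rightarrow$(c).
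\end{proof}

The fields $q_j,r_j$ are read off from \eqref{fields}. For $L_0=\Lambda$ we have $a=1$ and $b=\kappa^k$. The strings $h,h^{[k]},h^{[2k]},\dots$ are then the chains used in \cite{MCCH}, and wave functions are particular closed strings of length one.

The other seeds cannot be dispensed with. Every operator obtained from $\Lambda$ by steps $T_D$ and $T_I$ solves a $(k,k,l')$--gcdKP hierarchy, because $(\Lambda,0)$ is a $(k,k)$--solution. On the other hand, if $m<k$ and $b_m\neq0$, then the coefficient $v_m$ in \eqref{twosided} is nowhere zero for the seed, and remains so under \eqref{transform}. By Proposition \ref{prop:twosided}(c), \emph{none of the solutions over such a seed can be reached from $L=\Lambda$ by any Darboux chain}.

\subsection{Completeness}
Consider a nowhere zero dKP tau function of the form
\begin{align}\label{exppoly}
\tau(n,t)=e^{n\ell(t)}\sigma(n,t),\qquad\sigma=\sum_\lambda P_\lambda(n,t)\lambda^n .
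\end{align}
Here $\ell=\sum\ell_it_i$ with $\ell_i\in\C$, the sum runs over a finite subset of $\C^*$, and $0\neq P_\lambda\in\C[[t]][n]$. By \eqref{tau0}, all tau functions in Theorem \ref{thm:list} have this form.

We call \eqref{exppoly} \emph{non-resonant} if the multiplicative group $\Gamma$ generated by the $\lambda$ contains no root of unity other than $1$. This holds when $\sigma$ is a polynomial in $n$, when all $\lambda$ are positive, and for solitons with generic parameters.

In the non-resonant case $\Gamma\cong\Z^r$, and we fix a group ordering on it. The functions $n^i\lambda^n$ with $i\geq0$ and $\lambda\in\Gamma$ are independent over $K$. They span a ring $\mathcal A\cong K[x,y_1^{\pm1},\dots,y_r^{\pm1}]$, which has unique factorization. For $\sigma=\sum P_\lambda\lambda^n\in\mathcal A$, let $V(\sigma)$ be the $K$-span of the $n^i\lambda^n$ with $\lambda$ occurring in $\sigma$ and $i\leq\deg_nP_\lambda$.

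\begin{lemma}\label{lem:key}
Let $\sigma\in\mathcal A$ be nowhere zero. Suppose that
\[
S=\frac1\sigma\sum_{j\geq0}\phi_j\Lambda^{-j},\qquad S^{-1}=\sum_{j\geq0}\Lambda^{-j}\frac{\psi_j}{\sigma^{[1]}},
\]
with $\phi_0=\sigma$ and $\phi_j,\psi_j\in V(\sigma)$. Then $S\gamma(\Lambda)$ and $\gamma'(\Lambda)S^{-1}$ are finite for some nonzero $\gamma,\gamma'\in K((\kappa^{-1}))$.
\end{lemma}
\begin{proof}
We first claim that there is $\nu\geq1$ such that $\sigma$ and $\sigma^{[-j]}$ are coprime for all $j\geq\nu$. Otherwise, as $\sigma$ has finitely many prime factors, some prime $p$ satisfies $p^{[j]}=c\mu^np$ with $j>0$, $c\in K^*$ and $\mu\in\Gamma$. A shift does not change which $\lambda$ occur in $p$, so comparing the largest ones gives $\mu=1$. Comparing leading coefficients in $n$ gives $\lambda^j=c$ for each such $\lambda$. Since $\Gamma$ has no torsion, only one $\lambda$ occurs. Its polynomial coefficient is periodic, hence constant. Then $p$ is a unit, which is a contradiction.

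Let $\chi_\alpha$ be the monomials $n^i\lambda^n$ spanning $V(\sigma)$. Among those with the largest $\lambda$, let $\chi_0$ be the one with the largest $i$. Write
\begin{align}\label{Sexp}
S=\frac1\sigma\sum_\alpha\chi_\alpha c_\alpha(\Lambda),\qquad c_\alpha\in K[[\kappa^{-1}]],\quad c_0(\infty)\neq0 .
\end{align}
Choose a nonzero $h\in K[\kappa]$ such that the coefficients of $\kappa^{-1},\dots,\kappa^{-\nu}$ vanish in every $hc_\alpha/c_0$. This is possible because there are only finitely many linear conditions. We show that $\gamma=h/c_0$ works.

Split $S\gamma(\Lambda)=T_++T_-$ into nonnegative and negative powers, with $T_+=\sigma^{-1}\sum_{j\geq0}\theta_j\Lambda^j$ and $\theta_j\in\mathcal A$. Suppose $T_-\neq0$, and let $(\phi/\sigma)\Lambda^{-s}$ be its highest term. Then $s>\nu$ and $\phi\in V(\sigma)$. Moreover $\phi$ has no $\chi_0$ term, because $c_0\gamma=h$ is a polynomial.

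We have $c_0(\Lambda)S^{-1}=\sum_{j\geq0}\Lambda^{-j}\tilde\psi_j/\sigma^{[1]}$ with $\tilde\psi_j\in\mathcal A$. The coefficient of $\Lambda^{-s}$ in the identity $c_0(\Lambda)S^{-1}(T_++T_-)=h(\Lambda)$ reads
\[
c_0(\infty)\frac\phi\sigma=-\sum_{j\geq0}\left(\frac{\tilde\psi_{s+j}\,\theta_j}{\sigma^{[1]}\sigma}\right)^{[-s-j]} .
\]
The sum is finite, and its denominators are products of factors $\sigma^{[-i]}$ with $i\geq s-1\geq\nu$. They are coprime to $\sigma$, so $\phi=\sigma\psi$ with $0\neq\psi\in\mathcal A$.

Since $\phi\in V(\sigma)$, comparing the largest and the smallest $\lambda$ shows that $\psi\in K[n]$. Comparing degrees at the largest $\lambda$ then shows that $\psi\in K$. So $\phi$ has a $\chi_0$ term, a contradiction. Hence $T_-=0$.

Finally, $(S^{-1})^\dagger$ satisfies the same hypotheses with $\sigma(1-n)$ in place of $\sigma(n)$. This gives $\gamma'$.
\end{proof}

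The next statement concerns the unconstrained hierarchy.

\begin{proposition}\label{prop:complete}
If a dKP solution $L$ has a non-resonant tau function \eqref{exppoly}, then $L=T_FL_0T_F^{-1}$ for some $L_0=z(\Lambda)$ with complex coefficients and some finite dimensional $F\subset\mathcal E$.
\end{proposition}
\begin{proof}
Put $\kappa=z\exp(-\sum_i\ell_iz^{-i}/i)$, and let $z(\kappa)$ be the inverse series. The coefficients of $\sigma(n,t\mp[z^{-1}])$ are combinations of $t$-derivatives of $\sigma$, so they lie in the shift-invariant space $V(\sigma)$. Hence
\[
w=e^{\xi}\kappa^n\sum_{j\geq0}\frac{\phi_j}\sigma\kappa^{-j},\qquad
w^*\frac{dz}z=e^{-\xi}\kappa^{-n}\sum_{j\geq0}\frac{\psi_j}{\sigma^{[1]}}\kappa^{-j}\,\frac{d\kappa}\kappa ,
\]
with $\phi_0=\sigma$ and $\phi_j,\psi_j\in V(\sigma)$. Let $S=\sigma^{-1}\sum\phi_j\Lambda^{-j}$. The residue formula in \eqref{wave}, computed in the variable $\kappa$, says that $S^{-1}$ has the form required in Lemma \ref{lem:key}. The other two relations in \eqref{wave} give
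\[
LS=Sz(\Lambda),\qquad\pa_iS=B_iS-Sz(\Lambda)^i .
\]

Take $\gamma,\gamma'$ from Lemma \ref{lem:key}. In the notation \eqref{Sexp}, all $p_\alpha=c_\alpha\gamma$ are Laurent polynomials. After multiplying $\gamma$ by a rational function, we may assume that they are polynomials with no common factor, and that $\gamma$ has leading coefficient $1$. Then $T=S\gamma(\Lambda)$ is monic, has no negative powers, and has $T_0\neq0$.

We have
\[
B_iT-\pa_iT=T\tilde\omega_i(\Lambda),\qquad\tilde\omega_i=z(\kappa)^i-\pa_i\gamma/\gamma .
\]
The left side has no negative powers, so every $p_\alpha\tilde\omega_i$ is a polynomial. As the $p_\alpha$ are coprime, $\tilde\omega_i$ is a polynomial. Since $\pa_i\gamma/\gamma=O(\kappa^{-1})$, it equals $\omega_i$. Thus $T$ intertwines $L_0=z(\Lambda)$ with $L$, and $\pa_i-\omega_i(\Lambda)$ with $\nabla_i$.

Let $I\subset K[\kappa^{\pm1}]$ be the ideal of all $p$ for which $p(\Lambda)T^{-1}$ is finite. The operator $(\gamma'\gamma)(\Lambda)=\gamma'(\Lambda)S^{-1}\cdot T$ is finite, so $0\neq\gamma'\gamma\in I$. The identity $\pa_i(T^{-1})=\omega_i(\Lambda)T^{-1}-T^{-1}B_i$ shows that $I$ is stable under each $\pa_i$. Take the generator $p$ of $I$ that is a monic polynomial with $p(0)\neq0$. Then $\pa_ip\in I$ has smaller degree and must vanish. So $p\in\C[\kappa]$.

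Write $p(\Lambda)=T'T$ with $T'$ finite. The coefficients of both factors lie in the integral domain obtained from $\mathcal A$ by inverting the shifts of $\sigma$. Comparing lowest terms gives $T_0'T_0=p(0)$, so $T_0$ is nowhere zero. Therefore $T$ is a Darboux operator, and $T=T_F$ by Proposition \ref{prop:darboux}. Since $p(\Lambda)$ kills $F$, Lemma \ref{lem:const} gives $F\subset\mathcal E$.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $L$ be a dKP solution with a non-resonant tau function \eqref{exppoly}. Then $L$ solves the $(k,m,l)$--gcdKP hierarchy if and only if $L=T_FL_0T_F^{-1}$, where $L_0$ is a $(k,m)$--seed of some degree $d\leq l$, and $F\subset\mathcal E$ has a basis made of strings, at most $l-d$ of which are not closed.
\end{theorem}
\begin{proof}
Sufficiency is part of Theorem \ref{thm:list}. Suppose $L$ solves the hierarchy, and write $L=T_FL_0T_F^{-1}$ by Proposition \ref{prop:complete}. By Theorem \ref{thm:list}, it is enough to show that $L_0$ is a $(k,m)$--seed.

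The operator $T_F^{-1}$ is a transformation of type $(0,M)$. By Theorem \ref{thm:rank}, $L_0$ belongs to a $(k,m)$--solution $(L_0,\rho')$. Write $z(\kappa)^k=\sum_{j\leq k}c_j\kappa^j$. By \eqref{twosided}, the Hankel matrix $(c_{m-1-i-j})_{i,j\geq0}$ is a submatrix of $\rho'$, so it has finite rank. Hence $z(\kappa)^k$ is rational (see the Appendix).

Let $m_0$ be its order at $\kappa=0$. If $m_0<m$, then $L_0$ is a $(k,m_0)$--seed with $b_{m_0}\neq0$. By Proposition \ref{prop:twosided}(c), it could not then belong to a $(k,m)$--solution. So $m_0\geq m$, which gives \eqref{seed}.
\end{proof}

\begin{example}
Take $L_0^k=\Lambda^k+\Delta^{-1}$. Here $m=0$, $d=1$, $a=\kappa-1$ and $b=\kappa^{k+1}-\kappa^k+1$, and the seed fields are $e(1)$ and $1/e(1)$. Theorem \ref{thm:list} gives solutions for every $l\geq1$. For $l=1$ all strings must be closed.

Choose $\mu_1,\dots,\mu_M\in\C$ and independent $f_i\in\mathcal E$ with $(b-\mu_ia)f_i=0$. For generic $\mu_i$, this means that $f_i$ is a combination of the $k+1$ exponentials $e(\kappa)$ with $\kappa^k+(\kappa-1)^{-1}=\mu_i$. Interpret $\Delta^{-1}e(\kappa)$ as $e(\kappa)/(\kappa-1)$, and likewise for derivatives in $\kappa$. With the potentials $\Delta^{-1}(f_i)/e(1)$ we get $f_i'=\mu_if_i$, so the first sum in \eqref{fields} vanishes. After a common sign is removed, the second sum gives
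\[
q=e(1)\frac{\Cas(\Delta f_1,\dots,\Delta f_M)}{\Cas(f_1,\dots,f_M)},\qquad
r=\frac1{e(1)}\left(\frac{\Cas(\Delta^{-1}f_1,\dots,\Delta^{-1}f_M)}{\Cas(f_1,\dots,f_M)}\right)^{[1]} .
\]

For $k=M=1$ we have $L=\Lambda+u_0+q\Delta^{-1}r$ with $u_0=\pa_1\log(f^{[1]}/f)$. The choice $f=e(1+s)+c\,e(1+s^{-1})$, with $s\neq0,\pm1$, gives a soliton on a nonzero background:
\[
qr^{[-1]}=1+\frac{(s-s^{-1})^2\theta}{(1+\theta)^2},\qquad\theta=c\,s^{-n}e^{(s^{-1}-s)t_1+\cdots} .
\]
Since $b-3a=(\kappa-2)^2$, we may also take $f=\pa_\kappa e(2)$. With $x=n+2t_1+8t_2+\cdots$, this gives
\[
q=e(1)\Big(1+\frac2x\Big),\qquad r=\frac1{e(1)}\Big(1-\frac2{x+1}\Big),\qquad u_0=-\frac2{x(x+1)} .
\]
\end{example}

\begin{example}
Non-resonance cannot be dropped from Theorem \ref{thm:complete}. The operator $L=\Lambda+(-1)^n$ is a stationary solution with $(k,m,l)=(1,0,0)$. By \eqref{diag}, it has a tau function \eqref{exppoly} with $\lambda=\pm1$. For $l=0$, Theorem \ref{thm:list} forces $L_0=\Lambda+c$ and $\Lambda F=F$. Then $T_F$ has constant coefficients and $T_FL_0T_F^{-1}=L_0\neq L$.
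\end{example}

\section{Conclusions and Discussions}
Theorem \ref{thm:rank} gives the exact effect of a transformation of type $(M,N)$ on the rank of any gcdKP solution. Theorem \ref{thm:factor} shows that elementary steps inside the hierarchy already generate all such transformations between its solutions. Theorem \ref{thm:list} classifies the Casoratians of exponential polynomials over all constant seeds and gives the least possible $l$ for each. By Theorem \ref{thm:complete}, no non-resonant solution of the form \eqref{exppoly} lies outside this list.

Two hypotheses limit these results. In Theorems \ref{thm:rank} and \ref{thm:factor}, the Casoratians of the generating functions must not vanish identically in $t$ at any site; this is automatic in Theorem \ref{thm:list}. Non-resonance is needed only for completeness. A classification in the resonant case would have to include periodic backgrounds, and we have not carried it out.

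\section*{Appendix}
We use two classical theorems of Kronecker \cite[Chapters XII and XV]{Gant}.

$\bullet$ \textbf{Pairs of linear maps.} Let $A,C$ be linear maps from a finite dimensional complex space $F$ to another complex space. Then $F=\bigoplus F_\nu$, where the sum of the spaces $AF_\nu+CF_\nu$ is direct and each block $F_\nu$ has the following form. There are a basis $f_1,\dots,f_s$ and a pair $(A',C')$, obtained from $(A,C)$ by an invertible $2\times2$ matrix, such that $A'f_{j+1}=C'f_j$ for $j<s$. Among the vectors
\[
A'f_1,\ C'f_1,\ \dots,\ C'f_s ,
\]
the first and the last vanish (type I), or only the first vanishes (type II), or none vanishes (type III). The remaining vectors are linearly independent. Types I and III are the singular blocks. Type II is a Jordan block, with $(A',C')=(C-\mu A,A)$ for a finite eigenvalue $\mu$ and $(A',C')=(A,C)$ for the eigenvalue $\infty$.

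$\bullet$ \textbf{Hankel matrices.} A series $\sum_{j\geq0}s_j\kappa^{-j-1}$ is the expansion of a rational function if and only if $(s_{i+j})_{i,j\geq0}$ has finite rank.

\begin{thebibliography}{99}
\bibitem{AvM} M. Adler and P. van Moerbeke, Vertex operator solutions to the discrete KP-hierarchy, Comm. Math. Phys. 203 (1999), 185--210.
\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Darboux--B\"acklund solutions of $SL(p,q)$ KP--KdV hierarchies, constrained generalized Toda lattices, and two-matrix string model, Phys. Lett. A 201 (1995), 293--305.
\bibitem{BCRR} A. Brini, G. Carlet, S. Romano and P. Rossi, Rational reductions of the 2D-Toda hierarchy and mirror symmetry, arXiv:1401.5725.
\bibitem{CCW} D. Chen, J. Cheng and S. Wang, The tau functions of the constrained CKP hierarchy, arXiv:2605.17794.
\bibitem{Gant} F. R. Gantmacher, The Theory of Matrices, Vol. 2, Chelsea, New York, 1959.
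\bibitem{HI} L. Haine and P. Iliev, Commutative rings of difference operators and an adelic flag manifold, Int. Math. Res. Not. 2000, no. 6, 281--323.
\bibitem{HvdL} G. F. Helminck and J. W. van de Leur, Geometric B\"acklund--Darboux transformations for the KP hierarchy, arXiv:solv-int/9806009; Publ. RIMS 37 (2001), 479--519.
\bibitem{Iliev} P. Iliev, Rational Ruijsenaars--Schneider hierarchy and bispectral difference operators, Physica D 229 (2007), 184--190.
\bibitem{LH} M. Li and J. He, The Wronskian solution of the constrained discrete KP hierarchy, arXiv:1404.3044.
\bibitem{LCH} S. Liu, Y. Cheng and J. He, The determinant representation of the gauge transformation for the discrete KP hierarchy, Sci. China Math. 53 (2010), 1195--1206.
\bibitem{LYWC} Y. Liu, X. Yan, J. Wang and J. Cheng, Generalized bigraded Toda hierarchy, arXiv:2405.19952.
\bibitem{MCCH} X. Mu, M. Chen, J. Cheng and J. He, Solutions of generalized constrained discrete KP hierarchy, arXiv:2408.00383.
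\bibitem{Oevel93} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I: constrained KP flows, Physica A 195 (1993), 533--576.
\bibitem{Oevel96} W. Oevel, Darboux transformations for integrable lattice systems, in Nonlinear Physics: Theory and Experiment, World Scientific, 1996.
\bibitem{OS} W. Oevel and W. Strampp, Wronskian solutions of the constrained Kadomtsev--Petviashvili hierarchy, J. Math. Phys. 37 (1996), 6213--6219.
\bibitem{vdL} J. van de Leur, The vector $k$-constrained KP hierarchy and Sato's Grassmannian, arXiv:q-alg/9609001.
\bibitem{vdPS} M. van der Put and M. F. Singer, Galois Theory of Linear Differential Equations, Springer, Berlin, 2003.
\bibitem{WLG} R. Willox, I. Loris and C. R. Gilson, Binary Darboux transformations for constrained KP hierarchies, Inverse Problems 13 (1997), 849--865.
\bibitem{ZCG} J. Zhang, J. Cheng and W. Guan, The generalized Wronskian solutions of the constrained mKP hierarchy, arXiv:2605.25064.
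\end{thebibliography}
\end{document}
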